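# A Short Proof of the Refined Cramér Type Moderate Deviation Theorem for General Self-normalized Sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X_i,Y_i)$, $1\le i\le n$, be independent random vectors. Gao, Shao and Shi (2022) obtained a skewness-corrected moderate deviation theorem for $\sum X_i/(\sum Y_i^2)^{1/2}$. We give a short proof whose only external input is the classical Berry–Esseen inequality. One deterministic inequality accounts for all large observations, and the nonlinearity of the denominator is handled by dividing the sample into two blocks. The proof uses a single change of measure and covers small and large deviation levels together. It also shows that two hypotheses of the theorem can be dropped.

*MSC subject classifications.* Primary 60F10; secondary 62E20.

*Keywords.* Moderate deviation, self-normalized sums, conjugate method, Berry–Esseen inequality.

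## 1. Introduction

Let $X_1,\dots,X_n$ be independent centered random variables whose variances add up to one, and put $S_n=\sum_{i=1}^nX_i$. The theory begun by Cramér (1938) compares $\mathbb P(S_n\ge x)$ with the normal tail $1-\Phi(x)$ in relative error, and it requires exponential moments. After self-normalization, third moments suffice. This was shown by Shao (1999) for identically distributed summands, and in general by Jing, Shao and Wang (2003), who proved that
$$
\frac{\mathbb P\big(S_n\ge x(\sum_iX_i^2)^{1/2}\big)}{1-\Phi(x)}=1+O(1)(1+x)^3\sum_i\mathbb E|X_i|^3
$$
for $0\le x\le(\sum_i\mathbb E|X_i|^3)^{-1/3}$. Wang (2011) sharpened this estimate by extracting a skewness factor. Shao and Zhou (2016) gave a shorter proof of the unrefined estimate, based on a randomized concentration inequality, and extended it to Studentized nonlinear statistics.

Gao, Shao and Shi (2022, Theorem 2.1) proved the refined estimate for a general denominator $V_n=(\sum_iY_i^2)^{1/2}$. Their theorem covers both standardized and self-normalized sums, and they applied it to dependent sequences and winsorized means. Their proof, the only one known to us, has three components.

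- For $x\le3$, it uses the Berry–Esseen bound for $U$-statistics of Alberink (2000).
- For $x>3$ and $V_n$ close to one, it combines the conjugate method with the inequality of Shao and Zhou and several weighted moment estimates for unbounded variables.
- The remaining values of $V_n$ are divided into three regions, one of which is subdivided further. Each piece receives its own exponential bound.

The present proof replaces this scheme by two observations. First, if every large observation is resampled, the effect on the tail event is controlled by a single random variable $N$ that is *independent* of the resulting bounded sample. One deterministic inequality expresses this for all values of $V_n$. Second, the error in linearizing the denominator is at most the maximum of two quantities, each involving only one of two blocks of the bounded sample. Given that block, the error bound is a constant, and the ordinary Berry–Esseen inequality applies to the other block. Thus no result on $U$-statistics, no randomized concentration inequality and no earlier self-normalized limit theorem is needed.

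Several ingredients are inherited. The conjugate method is Cramér's, and its application after the linearization $V_n\approx(V_n^2+1)/2$ follows Shao (1999), Jing, Shao and Wang (2003) and Wang (2011). The elementary bounds (3.2) and (A.1), both proved below, are versions of bounds used by Wang (2011) and Gao, Shao and Shi (2022). Proposition 3.1 extends a familiar fact from the case $Y_i=X_i$: deleting $k$ observations lowers the level $x$ at worst to $\sqrt{x^2-k}$. See Jing, Shao and Wang (2003), and Wu, Guo and Zhou (2026), who combine this fact with conditioning on the large observations. Finally, resampling is a standard coupling, and conditioning on part of a sample is an old device in Berry–Esseen theory for nonlinear statistics; see, for example, Bentkus and Götze (1996).

Section 2 states the theorem. Section 3 reduces it to three propositions, which are proved in Appendix A. Appendix B contains a Taylor expansion used there.

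## 2. Main Results

Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent random vectors such that
$$
\mathbb EX_i=0,\qquad \sum_{i=1}^n\mathbb EX_i^2=\sum_{i=1}^n\mathbb EY_i^2=1,\qquad \ell_i:=\mathbb E|X_i|^3+\mathbb E|Y_i|^3<\infty. \tag{2.1}
$$
Write $S_n=\sum_iX_i$, $V_n=(\sum_iY_i^2)^{1/2}$ and $L_{3,n}=\sum_i\ell_i$. For $x>0$ and a constant $c_0\ge0$, put
$$
M_i=\min\Big\{\frac{X_i^2}{Y_i^2+c_0\mathbb EY_i^2},\ 2xX_i\Big\},
$$
where $0/0=0$ and $y/0=\infty$ for $y>0$. The exponential moment condition is
$$
\mathbb Ee^{M_i}<\infty,\qquad 1\le i\le n. \tag{2.2}
$$
With $\psi(y)=\min(|y|^3,y^4)$, the error terms of Gao, Shao and Shi are
$$
\delta_{x,i}=\mathbb E\psi\big((1+x)X_i\big)+\mathbb E\psi\big((1+x)Y_i\big),\qquad r_{x,i}=\mathbb E\big[e^{M_i};\,(1+x)|X_i|>1\big],
$$
$$
\delta_x=\sum_i\delta_{x,i},\qquad R_x=\delta_x+\sum_ir_{x,i}.
$$
For real $c$, their skewness factor is
$$
\Psi_x^*=\exp\Big\{x^3\Big(\frac43\gamma^3\sum_i\mathbb EX_i^3-2\gamma^2\sum_i\mathbb EX_iY_i^2\Big)\Big\},\qquad\gamma=\frac12\Big(1+\frac cx\Big).
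$$

**Theorem 2.1.** *There are absolute constants $0<c_1\le1/4$ and $A>0$ with the following property. Suppose that (2.1) and (2.2) hold, that $x>0$ and $|c|\le x/5$, and that*
$$
(1+x)L_{3,n}\le c_1,\qquad x\max_i\ell_i^{1/3}\le\min\Big\{\frac14,\frac1{2\sqrt{c_0}}\Big\}. \tag{2.3}
$$
*Then*
$$
e^{-A\delta_x}\big(1-A(1+x)L_{3,n}\big)\le\frac{\mathbb P(S_n\ge xV_n+c)}{[1-\Phi(x+c)]\Psi_x^*}\le e^{AR_x}\big(1+A(1+x)L_{3,n}\big). \tag{2.4}
$$
*In particular, for some $O_1,O_2\in[-A,A]$,*
$$
\mathbb P(S_n\ge xV_n+c)=[1-\Phi(x+c)]\,\Psi_x^*\,e^{O_1R_x}\big(1+O_2(1+x)L_{3,n}\big). \tag{2.5}
$$

**Remark 2.1.** Formula (2.5) is the conclusion of Theorem 2.1 of Gao, Shao and Shi (2022). They assume in addition that $x^{-2}R_x\le c_1$ and $\max_ir_{x,i}\le c_1$. Neither condition is needed here. Moreover, the lower bound in (2.4) does not involve the $r_{x,i}$.

**Remark 2.2.** If $Y_i=X_i$ and $c_0=0$, then $M_i\le1$ and $R_x\le(1+e)\delta_x$. The argument therefore also proves the refined estimate of Wang (2011), up to the numerical constants in the range of $x$.

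## 3. Proofs

The letter $C$ stands for an absolute constant, at least one, that may change from line to line. The constants in $O(\cdot)$ are also absolute. None of them depends on $c_1$, which will be decreased finitely many times. We write $L,\delta_i,\delta,R$ for $L_{3,n},\delta_{x,i},\delta_x,R_x$, and set
$$
b=1+x,\qquad t=x+c\in[0.8x,1.2x],\qquad\kappa=\tfrac54\max(x,1),\qquad\Pi=[1-\Phi(t)]\Psi_x^*.
$$
Thus $5b/8\le\kappa\le5b/4$, and
$$
\log\Psi_x^*=\frac{t^3}6\sum_i\mathbb EX_i^3-\frac{xt^2}2\sum_i\mathbb EX_iY_i^2,
$$
where both sums are at most $L$ in absolute value.

### 3.1. Preliminaries

Let $H_i=b\max(|X_i|,|Y_i|)$ and $B_i=\{H_i>1\}$. By (2.3), for small $c_1$,
$$
\mathbb P(B_i)\le\mathbb E\psi(H_i)\le\delta_i\le b^3\ell_i\le\big(\tfrac14+c_1^{1/3}\big)^3\le\tfrac12. \tag{3.1}
$$
In particular $\delta\le b^3L\le b^2/4$. Split each third moment in $L$ at the level $1/b$. The parts above this level total at most $\delta/b^3$. By the Cauchy–Schwarz inequality and (2.1), the parts below it total at most $(2\delta/b^4)^{1/2}$. Hence
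$$
b^2L\le\delta/b+\sqrt{2\delta}\le2\sqrt\delta. \tag{3.2}
$$

Let $\varphi$ be the standard normal density, and for $y\ge0$ put
$$
g(y)=e^{y^2/2}[1-\Phi(y)]=\int_0^\infty e^{-yz}\varphi(z)\,dz.
$$
Restricting the integral to $[0,1/b]$ gives the first of the following bounds, and differentiating it gives the second:
$$
g(t)\ge\frac1{Cb},\qquad|g'(y)|\le\frac C{(1+y)^2}. \tag{3.3}
$$

We now resample the large observations. Let $\nu_i$ be the conditional law of $(X_i,Y_i)$ given $B_i^c$. Take vectors $(X_i',Y_i')$ with laws $\nu_i$, independent of each other and of the data, and define
$$
(\xi_i,\eta_i)=\begin{cases}(X_i,Y_i)&\text{on }B_i^c,\\ (X_i',Y_i')&\text{on }B_i,\end{cases}\qquad N_i=(M_i^++6)\mathbf 1_{B_i},\qquad N=\sum_iN_i.
$$
Then $|\xi_i|,|\eta_i|\le1/b$, and either $N=0$ or $N\ge6$. The conditional law of $(\xi_i,\eta_i)$ given $N_i$ is $\nu_i$, both on $\{N_i=0\}=B_i^c$ and on $B_i$. Therefore
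$$
(\xi_1,\eta_1),\dots,(\xi_n,\eta_n)\text{ and }N\text{ are independent.} \tag{3.4}
$$
Since $M_i\le2$ when $b|X_i|\le1$, we have $e^{M_i^+}\le e^2+e^{M_i}\mathbf 1(b|X_i|>1)$. Thus $\mathbb Ee^{N_i}\le1+e^8(\delta_i+r_{x,i})$. Together with (3.1), this yields
$$
\mathbb P(N=0)\ge e^{-2\delta},\qquad\mathbb Ee^N\le e^{CR}. \tag{3.5}
$$

Finally, let $\hat S=\sum_i\xi_i$ and $\hat V=(\sum_i\eta_i^2)^{1/2}$. The linearized statistic is
$$
U=\hat S-c-\frac x2(\hat V^2+1)=\hat S-c-x\hat V-\frac x2(\hat V-1)^2, \tag{3.6}
$$
and the total cost of resampling and linearizing is measured by
$$
\Delta=N+4b^2(\hat V-1)^2.
$$

### 3.2. Proof of Theorem 2.1

The following propositions hold under the assumptions of the theorem. The first is deterministic.

**Proposition 3.1.** *If $S_n\ge xV_n+c$ and $N\le3x^2/4$, then $\kappa U\ge-\Delta$.*

**Proposition 3.2.** *We have $\mathbb P(U\ge0)=\Pi\,e^{O(\delta)}(1+O(bL))$.*

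**Proposition 3.3.** *We have $\mathbb P(-\Delta\le\kappa U<0)\le C\,\Pi\,(e^{CR}-1+bLe^{CR})$.*

If $N=0$ and $U\ge0$, then nothing was resampled, and $S_n\ge xV_n+c$ by (3.6). So (3.4) and (3.5) give
$$
\mathbb P(S_n\ge xV_n+c)\ge e^{-2\delta}\,\mathbb P(U\ge0).
$$
Proposition 3.2 now yields the lower bound in (2.4).

In the other direction, Proposition 3.1 gives
$$
\mathbb P(S_n\ge xV_n+c)\le\mathbb P(U\ge0)+\mathbb P(-\Delta\le\kappa U<0)+\mathbb P(N>3x^2/4). \tag{3.7}
$$
We have $t^2/2\le0.72x^2$ and $|\log\Psi_x^*|\le2c_1x^2\le0.01x^2$. By (3.3),
$$
\Pi\ge e^{-0.73x^2}/(Cb)\ge e^{-3x^2/4}/C.
$$
Since $e^N\le2(e^N-1)$ when $N>0$, Markov's inequality and (3.5) show that
$$
\mathbb P(N>3x^2/4)\le2e^{-3x^2/4}(\mathbb Ee^N-1)\le C\,\Pi\,(e^{CR}-1).
$$
By this bound and Propositions 3.2 and 3.3, the right side of (3.7), divided by $\Pi$, is at most
$$
e^{CR}(1+CbL)+C(e^{CR}-1)\le e^{(C+C^2)R}(1+CbL).
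$$
Here we used Bernoulli's inequality $1+C(e^y-1)\le e^{Cy}$. This proves (2.4).

The intermediate value theorem, applied to $\theta\mapsto e^{\theta R}(1+\theta bL)$ on $[-A,A]$, now gives (2.5). ∎

## Appendix A. Proof of Propositions

### A.1. Proof of Proposition 3.1

Let $a=x/\max(V_n,1)$, so that $0<a\le x$. Let $k$ be the number of events $B_i$ that occur.

The quantity $2aX_i-a^2Y_i^2$ is at most $2xX_i^+$. Completing the square shows that it is also at most $X_i^2/(Y_i^2+c_0\mathbb EY_i^2)+a^2c_0\mathbb EY_i^2$. By (2.3), $a^2c_0\mathbb EY_i^2\le x^2c_0\ell_i^{2/3}\le1/4$. Hence
$$
2aX_i-a^2Y_i^2\le M_i^++\tfrac14. \tag{A.1}
$$
Also $2a\xi_i-a^2\eta_i^2\ge-3$. Summing over the resampled indices, we obtain
$$
2aS_n-a^2V_n^2\le2a\hat S-a^2\hat V^2+N-2k. \tag{A.2}
$$

Next, the assumption $S_n\ge xV_n+c$ implies
$$
2a(S_n-c)-a^2V_n^2\ge x^2-(x-aV_n)^2\ge x^2-2ax(\hat V-1)^2-2k. \tag{A.3}
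$$
For the second inequality, note that $x-aV_n=0$ if $V_n\ge1$. If $V_n<1$, then $a=x$, and $\hat V^2\le V_n^2+k/b^2$ gives $0<1-V_n\le|\hat V-1|+\sqrt k/b$.

Combining (A.2) and (A.3), and using the arithmetic–geometric mean inequality, we get
$$
\hat S-c+x(\hat V-1)^2\ge\frac{x^2-N+a^2\hat V^2}{2a}\ge\hat V\sqrt{x^2-N}\ge\hat V\Big(x-\frac{2N}{3x}\Big).
$$
The last step holds because $x-\sqrt{x^2-N}=N/(x+\sqrt{x^2-N})$ and $\sqrt{x^2-N}\ge x/2$.

Now $v\le\frac65+\frac54(v-1)^2$ for all real $v$, and $2N/(3x)\le x/2$. So (3.6) gives
$$
-U\le\frac{2N}{3x}\hat V+\frac{3x}2(\hat V-1)^2\le\frac{4N}{5x}+3x(\hat V-1)^2.
$$
If $N\ne0$, then $6\le N\le3x^2/4$, and hence $\kappa=5x/4$. In all cases $3x\kappa\le4b^2$. Multiplying by $\kappa$ therefore gives $-\kappa U\le\Delta$. ∎

### A.2. Proof of Proposition 3.2

We use the Berry–Esseen inequality (Petrov, 1975, Chapter V). Let $W$ be a sum of independent variables $w_i$ with finite third moments and $\operatorname{Var}W>0$, and let $G$ be normal with the same mean and variance. Then
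$$
\sup_y|\mathbb P(W\le y)-\mathbb P(G\le y)|\le C\beta,\qquad\beta=(\operatorname{Var}W)^{-3/2}\sum_i\mathbb E|w_i-\mathbb Ew_i|^3.
$$
Suppose that $f\ge0$ is bounded and that each set $\{f>y\}$ is an interval. Integrating over these level sets gives
$$
|\mathbb Ef(W)-\mathbb Ef(G)|\le C\beta\sup f. \tag{A.4}
$$

Write $U=\sum_iu_i-c-x/2$, where $u_i=\xi_i-x\eta_i^2/2$. For $0\le s\le5x/4$, define
$$
m(s)=\log\mathbb Ee^{sU},\qquad d\mathbb P_s=e^{sU-m(s)}\,d\mathbb P.
$$
The density is a product of functions of the individual vectors $(\xi_i,\eta_i)$. Hence (3.4) remains true under $\mathbb P_s$, and the law of $N$ is unchanged. The derivatives of $m$ at $s$ are the cumulants of $U$ under $\mathbb P_s$.

Since $|u_i|\le|\xi_i|+|\eta_i|/2\le3/(2b)$, we have $|su_i|\le2$. Using also $\mathbb P(B_i^c)\ge1/2$, we find that
$$
\mathbb E_sF(\xi_i,\eta_i)\le e^4\,\mathbb EF(\xi_i,\eta_i)\ \text{ for }F\ge0,\qquad\sum_i\mathbb E_s\big(|u_i|^3+|\eta_i|^3\big)\le CL. \tag{A.5}
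$$
The next lemma is proved in Appendix B.

**Lemma A.1.** *We have $m(t)=-t^2/2+\log\Psi_x^*+O(\delta)$. Moreover, for $0\le s\le5x/4$,*
$$
m'(s)=s-t+O(b^2L),\qquad m''(s)=1+O(bL).
$$

Let $\lambda$ minimize $m$ on $[3x/4,5x/4]$, and put $\mu=m'(\lambda)$ and $\sigma^2=m''(\lambda)$. This interval contains $t$, so $\mu(\lambda-t)\le0$. By Lemma A.1,
$$
|\mu|+|\lambda-t|=|\mu-(\lambda-t)|\le Cb^2L.
$$
If $x\ge1$, the right side is at most $2Cc_1x<x/20$, so $\lambda$ is an interior point and $\mu=0$. If $x<1$, then $b^2\le4$. Thus, for small $c_1$, we always have
$$
\mu=O(L),\qquad\lambda=t+O(b^2L),\qquad\sigma^2=1+O(bL),\qquad\sigma^2\ge\tfrac34. \tag{A.6}
$$
Between $t$ and $\lambda$ we have $m'=O(b^2L)$. Hence $m(\lambda)-m(t)=O(b^4L^2)=O(\delta)$ by (3.2), and Lemma A.1 gives
$$
e^{m(\lambda)}g(t)=\Pi\,e^{O(\delta)}. \tag{A.7}
$$

Apply (A.4) under $\mathbb P_\lambda$ to $f(u)=e^{-\lambda u}\mathbf 1(u\ge0)$. With $Z$ standard normal,
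$$
e^{-m(\lambda)}\mathbb P(U\ge0)=\mathbb E_\lambda f(U)=\mathbb Ef(\mu+\sigma Z)+O(L)=g(\lambda\sigma)+O(L).
$$
The last equality holds because $\mathbb Ef(\sigma Z)=g(\lambda\sigma)$, and shifting $\sigma Z$ by $\mu$ changes the probability of any interval by $O(L)$.

Both $\lambda\sigma$ and $t$ exceed $x/2$, and they differ by $O(b^2L)$. So (3.3) gives
$$
g(\lambda\sigma)+O(L)=g(t)+O(L)=g(t)\big(1+O(bL)\big).
$$
The proposition now follows from (A.7). ∎

### A.3. Proof of Proposition 3.3

We continue to work under $\mathbb P_\lambda$. By (A.5), each $u_i$ has variance at most $(CL)^{2/3}\le1/4$. By (A.6), these variances total at least $3/4$. Let $I_1$ be the shortest initial segment of $\{1,\dots,n\}$ on which they total at least $1/4$, and let $I_2$ be its complement. Then
$$
\operatorname{Var}_\lambda\Big(\sum_{i\in I_j}u_i\Big)\ge\frac14,\qquad j=1,2. \tag{A.8}
$$

We first bound $\Delta$ in terms of the separate blocks. Write
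$$
\hat V^2-1=\rho+\frac{T_1+T_2}{b^2},\qquad\rho=\mathbb E_\lambda\hat V^2-1,\qquad T_j=b^2\sum_{i\in I_j}(\eta_i^2-\mathbb E_\lambda\eta_i^2).
$$
The function $h(y)=\min(|y|,y^2)$ increases with $|y|$ and satisfies $h(3y)\le9h(y)$ and $b^2h(y/b^2)\le h(y)$. Also $(\hat V-1)^2\le h(\hat V^2-1)$. It follows that
$$
\Delta\le\max(D_1,D_2),\qquad D_j:=N+36b^2\rho^2+36h(T_j). \tag{A.9}
$$

Next we show that
$$
\mathbb E_\lambda e^{D_j}\le e^{CR}. \tag{A.10}
$$
The three terms of $D_j$ are independent, and (3.5) handles $N$.

For the second term, (3.1) gives $|\mathbb E\hat V^2-1|\le b^{-2}\sum_i\mathbb E[H_i^2;B_i]\le\delta/b^2\le bL$. By Hölder's inequality and (A.5),
$$
\frac d{ds}\mathbb E_s\hat V^2=\sum_i\operatorname{Cov}_s(\eta_i^2,u_i)=O(L).
$$
Hence $\rho=O(bL)$, and $b^2\rho^2\le C\delta$ by (3.2).

For the third term, the summands of $T_j$ are independent, centered and bounded by one. By (A.5) and (3.1), the $i$th has variance at most $e^4\,\mathbb E[H_i^4\mid B_i^c]\le C\delta_i$. The inequality $e^y\le1+y+Cy^2$ for $|y|\le36$ then gives $\mathbb E_\lambda e^{\pm36T_j}\le e^{C\delta}$. Checking $|y|\le1$ and $|y|>1$ separately shows that
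$$
e^{36h(y)}\le1+C\big(\cosh(36y)-1\big).
$$
Consequently $\mathbb E_\lambda e^{36h(T_j)}\le1+C(e^{C\delta}-1)\le e^{C^2\delta}$, and (A.10) follows.

Now fix $j$, and condition on $N$ and on the vectors $(\xi_i,\eta_i)$ with $i\in I_j$. Then $D_j$ is a constant, and $U$ is a constant plus the sum of the $u_i$ over the other block. The function
$$
f_j(u)=e^{-\kappa u}\,\mathbf 1(-D_j\le\kappa u<0)
$$
is bounded by $e^{D_j}$, has integral $(e^{D_j}-1)/\kappa$, and has intervals as level sets. We apply (A.4) conditionally. By (A.8) and (A.5), the approximating normal density is bounded by an absolute constant, and $\beta\le CL$. Taking expectations and using (A.10), we obtain
$$
\mathbb E_\lambda f_j(U)\le C\,\mathbb E_\lambda\Big[\frac{e^{D_j}-1}\kappa+Le^{D_j}\Big]\le\frac Cb\big(e^{CR}-1+bLe^{CR}\big).
$$

Since $\lambda\le\kappa$, inequality (A.9) gives
$$
\mathbb P(-\Delta\le\kappa U<0)=e^{m(\lambda)}\,\mathbb E_\lambda\big[e^{-\lambda U};\,-\Delta\le\kappa U<0\big]\le e^{m(\lambda)}\sum_{j=1}^2\mathbb E_\lambda f_j(U).
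$$
Finally, $e^{m(\lambda)}\le Cb\,\Pi\,e^{CR}$ by (A.7) and (3.3), and $e^{CR}(e^{CR}-1)\le e^{2CR}-1$. This proves the proposition. ∎

## Appendix B. Proof of Lemma A.1

Let $p,q\ge0$ be integers and $d=p+q$. The vectors $(\xi_i,\eta_i)$ and $(X_i,Y_i)$ agree off $B_i$, and the former has law $\nu_i$. So (3.1) gives
$$
\begin{aligned}
|\mathbb E\xi_i^p\eta_i^q-\mathbb EX_i^pY_i^q|&\le b^{-d}\,\mathbb E[1+H_i^d;B_i]\le2\delta_i/b^d&&\text{if }d\le3,\\
\mathbb E|\xi_i^p\eta_i^q|&\le b^{-d}\,\mathbb E[H_i^4\mid B_i^c]\le2\delta_i/b^d&&\text{if }d\ge4.
\end{aligned}
$$
Expanding the powers of $u_i=\xi_i-x\eta_i^2/2$, we find
$$
\begin{aligned}
\mathbb Eu_i&=-\tfrac x2\mathbb EY_i^2+O(\delta_i/b),&\mathbb Eu_i^2&=\mathbb EX_i^2-x\,\mathbb EX_iY_i^2+O(\delta_i/b^2),\\
\mathbb Eu_i^3&=\mathbb EX_i^3+O(\delta_i/b^3),&\mathbb Eu_i^4&=O(\delta_i/b^4).
\end{aligned}
$$
Since $\delta_i\le1$, we also have
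$$
|\mathbb Eu_i|\le|\mathbb E\xi_i|+b(\mathbb E\eta_i^4)^{1/2}\le C\sqrt{\delta_i}/b,\qquad\mathbb Eu_i^2\le(\mathbb Eu_i^4)^{1/2}\le C\sqrt{\delta_i}/b^2.
$$
Hence the second and third cumulants of $u_i$ differ from $\mathbb Eu_i^2$ and $\mathbb Eu_i^3$ by $O(\delta_i/b^2)$ and $O(\delta_i/b^3)$, respectively. By (A.5), its fourth cumulant under $\mathbb P_s$ is $O(\mathbb E_su_i^4)=O(\delta_i/b^4)$.

Put
$$
Q(s)=-ts+\frac{s^2}2\Big(1-x\sum_i\mathbb EX_iY_i^2\Big)+\frac{s^3}6\sum_i\mathbb EX_i^3.
$$
Summing over $i$ and using (2.1), we obtain $m^{(j)}(0)=Q^{(j)}(0)+O(\delta/b^j)$ for $0\le j\le3$, and $m^{(4)}(s)=O(\delta/b^4)$ on $[0,5x/4]$. By Taylor's formula, on this interval,
$$
m^{(j)}(s)=Q^{(j)}(s)+O(\delta/b^j),\qquad j=0,1,2.
$$
Now $Q(t)=-t^2/2+\log\Psi_x^*$, $Q'(s)=s-t+O(b^2L)$ and $Q''(s)=1+O(bL)$. Since $\delta\le b^3L$, the lemma follows. ∎
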